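# Fractional heat content on sub-Riemannian manifolds: characteristic points, Lipschitz boundaries and a three-term expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar found the leading small-time term of the fractional heat loss, for $1\le\alpha\le2$, of non-characteristic $C^2$ domains in Carnot groups. He conjectured the same result on sub-Riemannian manifolds. We prove it on every sub-Riemannian manifold and for every relatively compact Lipschitz domain, with characteristic points allowed. For $C^2$ domains and $1<\alpha<2$ we obtain two further terms, a renormalized fractional perimeter and an explicit mean curvature term. For $\alpha=2$ we answer a question of Rizzi and Rossi: with characteristic points, the heat content expansion always holds to order $t$, and it can fail at order $t^{3/2}$.

## 1. Introduction

### 1.1 Setting

Let $M$ be a smooth $n$-manifold with a smooth positive measure $\omega$. Let $X_1,\dots,X_m$ be smooth vector fields satisfying Hörmander's condition. We assume neither constant rank nor completeness. Put $\nabla f=\sum_i(X_if)X_i$ and $\Delta=\operatorname{div}_\omega\nabla$.

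Let $B$ be the minimal diffusion generated by $\Delta$. It is $\omega$-symmetric, and if it explodes it stays at the point at infinity. For $0<\alpha\le2$, let $S$ be an independent subordinator with $\mathbb Ee^{-uS_t}=e^{-tu^{\alpha/2}}$. For a relatively compact open set $\Omega$, the heat content and heat loss of $(-\Delta)^{\alpha/2}$ are
$$Q_\alpha(t)=\int_\Omega\mathbb P_x\big(B_{S_s}\in\Omega\text{ for all }s\le t\big)\,d\omega(x),\qquad L_\alpha(t)=\omega(\Omega)-Q_\alpha(t).$$
This is the quantity studied in [S1, GLPS]. For the generator $\frac12\Delta$ used in [S1], replace $t$ by $2^{-\alpha/2}t$.

We call $\Omega$ *Lipschitz* (resp. $C^2$) if near each boundary point there are smooth coordinates $(y,z)\in\mathbb R^{n-1}\times\mathbb R$ in which
$$\Omega=\{\rho>0\},\qquad \rho(y,z)=z-\varphi(y),$$
with $\varphi$ Lipschitz (resp. $C^2$). In such a chart write
$$d\omega=\mu\,dy\,dz,\qquad v=(X_1\rho,\dots,X_m\rho),\qquad w=|v|.$$
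Boundary points with $w=0$ are *characteristic*. The horizontal perimeter measure on $\partial\Omega$ is $d\sigma=\mu w\,dy$. In the $C^2$ case, the inner horizontal normal $\nu=\nabla\rho/w$ and the horizontal mean curvature $\mathcal H=-\operatorname{div}_\omega\nu$ are defined where $w>0$. Set
$$\mathsf P=\sigma(\partial\Omega),\qquad \mathsf H=\int_{\partial\Omega}\mathcal H\,d\sigma .$$
The second integral converges absolutely by Lemma 7.

For $\alpha<2$ put
$$K(s)=\int_\Omega\mathbb P_x(B_s\notin\Omega)\,d\omega(x),\qquad \lambda(s)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\,s^{-1-\alpha/2}.$$
Thus $\lambda$ is the Lévy density of $S$. Define $\mathsf P_2=0$ and
$$\mathsf P_\alpha=\begin{cases}\int_0^\infty K(s)\lambda(s)\,ds,&0<\alpha<1,\\[3pt] \int_0^\infty\big(K(s)-\mathsf P\sqrt{s/\pi}\,\mathbf 1_{s\le1}\big)\lambda(s)\,ds,&\alpha=1,\\[3pt] \int_0^\infty\big(K(s)-\mathsf P\sqrt{s/\pi}\big)\lambda(s)\,ds,&1<\alpha<2.\end{cases}$$
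For $\alpha<1$ this is the fractional perimeter $\|(-\Delta)^{\alpha/4}\mathbf 1_\Omega\|_2^2$. For $1\le\alpha<2$ it is the finite part of that divergent quantity. The proofs show that these integrals converge absolutely wherever we use them. Finally, let
$$\kappa_1(\alpha)=\frac1{\Gamma(1+\frac1\alpha)\sin\frac\pi\alpha}=\frac\alpha\pi\Gamma\Big(1-\frac1\alpha\Big),\qquad \kappa_2(\alpha)=\frac1{2\Gamma(1+\frac2\alpha)\sin^2\frac\pi\alpha}.$$

### 1.2 Previously known results

**Carnot groups.** Sarkar [S1] found the leading term of $L_\alpha$ for $1\le\alpha\le2$ and non-characteristic $C^2$ domains. Gordina, Luo, Pinamonti and Sarkar [GLPS] found the leading term for $\alpha<1$ under a volume density condition, which allows characteristic points.

**Euclidean space, $\alpha<2$.** The leading term is due to Park and Song [PS] for $1\le\alpha<2$ and $C^{1,1}$ domains, and to Grzywny, Park and Song [GPS] for $\alpha<1$. The perimeter asymptotics for $C^{1,\kappa}$ domains is listed as open in [S2]. Park [P] found the term of order $t$ for an interval and $1\le\alpha<2$.

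**The case $\alpha=2$.** The mean curvature term is due to van den Berg and Le Gall [BL] in $\mathbb R^n$, and to Tyson and Wang [TW] for non-characteristic domains in the Heisenberg group. Caputo and Rossi [CR] obtained the leading term in RCD spaces. Rizzi and Rossi [RR] proved a full expansion in powers $t^{k/2}$ for smooth non-characteristic domains in sub-Riemannian manifolds. They asked whether it remains valid up to some order $0<k<5$ for smooth Heisenberg domains with characteristic points [RR, §1.3].

### 1.3 New results

All asymptotics are as $t\downarrow0$. No assumption is made on characteristic points.

**Theorem 1.** *If $\Omega$ is Lipschitz, then*
$$L_\alpha(t)=\begin{cases}\kappa_1(\alpha)\mathsf P\,t^{1/\alpha}+o(t^{1/\alpha}),&1<\alpha\le2,\\[2pt] \frac1\pi\mathsf P\,t\log\frac1t+o\big(t\log\frac1t\big),&\alpha=1,\\[2pt] \mathsf P_\alpha t+\kappa_1(\alpha)\mathsf P\,t^{1/\alpha}+o(t^{1/\alpha}),&\frac12<\alpha<1,\\[2pt] \mathsf P_\alpha t+O(t^{2-\delta})\ \text{ for every }\delta>0,&0<\alpha\le\frac12.\end{cases}$$

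**Theorem 2.** *If $\Omega$ is $C^2$, then for $1<\alpha\le2$*
$$L_\alpha(t)=\kappa_1(\alpha)\,\mathsf P\,t^{1/\alpha}+\mathsf P_\alpha\,t-\kappa_2(\alpha)\,\mathsf H\,t^{2/\alpha}+o(t^{2/\alpha}).$$
*For $\alpha=1$, with $\gamma$ denoting Euler's constant,*
$$L_1(t)=\frac{\mathsf P}\pi\,t\Big(\log\frac2t+1-\frac\gamma2\Big)+\mathsf P_1t+o(t).$$

**Theorem 3.** *Realize the Heisenberg group as $\mathbb R^3$ with $X_1=\partial_{y_1}$, $X_2=\partial_{y_2}+y_1\partial_z$ and Lebesgue measure. Let $\Omega$ be a bounded smooth domain that coincides with $\{z>0\}$ near the origin. Then, for some $c_0>0$ and all small $t$,*
$$L_2(t)\ge 2\mathsf P\sqrt{t/\pi}-\tfrac12\mathsf H\,t+c_0\,t^{3/2}\log(1/t).$$

The first two cases of Theorem 1 prove the conjecture of [S1], without its non-characteristic and $C^2$ hypotheses. The other two cases go beyond the leading term found in [GLPS]. To our knowledge, Theorem 2 for $\alpha<2$ is new even in $\mathbb R^n$, $n\ge2$. Since $\kappa_1(2)=2/\sqrt\pi$ and $\kappa_2(2)=1/2$, Theorems 2 and 3 answer the question of [RR]. Their expansion holds through order $k=2$ with remainder $o(t)$, and in general there is no expansion to order $k=3$.

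**Method.** We study the heat lost when $B$ is observed only on a compact set of times $T$, and then take $T$ to be the range of $S$. A stochastic flow turns this loss into the expected volume under an envelope of graphs over $\partial\Omega$. The sub-Riemannian distance to the boundary, which is singular at characteristic points, is never used.

The corresponding expansions for volumes of intersections of Euclidean translates go back to Kac [Ka] and Roccaforte [Ro]; see also Kiderlen and Rataj [KR]. Taylor expansion along the diffusion is used for heat content in [BL, TW, S1].

## 2. Heat loss on a set of times

Throughout, $T\subset[0,\infty)$ is compact, $0\in T$, and
$$\ell=\max T>0,\qquad h=h(T)=\max_{s\in T}\min(s,\ell-s).$$
Thus $T\subset[0,h]\cup[\ell-h,\ell]$. Let $\beta$ be a real Brownian motion with $\mathbb E\beta_s^2=2s$. Put $U_T=\max_T\beta$ and $U_T'=U_T-\beta_\ell$. Define
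$$L(T)=\int_\Omega\mathbb P_x(B_s\notin\Omega\text{ for some }s\in T)\,d\omega(x),\qquad R(T)=L(T)-\mathsf P\,\mathbb EU_T,$$
$$R_0(\ell)=R(\{0,\ell\})=K(\ell)-\mathsf P\sqrt{\ell/\pi}.$$
Constants $C$ never depend on $T$.

**Proposition 4.** *Let $\Omega$ be Lipschitz.*

1. *$L(T)\le C\sqrt\ell$, and $R(T)=o(\sqrt\ell)$ as $\ell\to0$, uniformly in $T$.*
2. *$0\le L(T)-K(\ell)\le C\sqrt h$ and $0\le\mathbb E[U_T-\beta_\ell^+]\le C\sqrt h$.*

**Proposition 5.** *Let $\Omega$ be $C^2$.*

1. *$|R(T)|\le C\ell$.*
2. *$|R(T)-R_0(\ell)|\le C_p\,\ell^{1-p}h^p$ for every $0<p<\frac12$.*
3. *For each $T$, $\ \varepsilon^{-2}R(\varepsilon^2T)\to-\frac12\mathsf H\,\mathbb E[U_TU_T']$ as $\varepsilon\to0$.*

The rest of this section derives a formula for $R(T)$. We write $Z\preceq A$ if $\|Z\|_{L^q(\mathbb P)}\le C_qA$ for every $q<\infty$, uniformly in the time and space parameters. The symbol $O(\ell^\infty)$ means $O(\ell^k)$ for every $k$.

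### 2.1 Local flows

Cover $\partial\Omega$ by finitely many charts $O_j$ as in §1.1. Choose $0\le\theta_j\in C_c^\infty(O_j)$ with $\sum\theta_j\le1$ and $\sum\theta_j=1$ near $\partial\Omega$. Fix one chart, drop the index, and put $\vartheta=\theta\mu$.

In the chart, $\Delta f=\sum_{i=1}^mD^2f(X_i,X_i)+X_0f$ for a smooth field $X_0$. By choosing the charts small and using cutoffs, we may assume that $X_0,\dots,X_m$ and $\varphi$ extend with compact support to $\mathbb R^n$ and $\mathbb R^{n-1}$, with the same regularity.

Let $W^1,\dots,W^m$ be independent copies of $\beta$, and let $\Phi_s(x)$ solve the Itô equation
$$d\Phi_s=\sum_{i=1}^mX_i(\Phi_s)\,dW^i_s+X_0(\Phi_s)\,ds,\qquad\Phi_0(x)=x.$$
Until it leaves $O$, this process has the law of $B$. We use the standard fact [Ku, §4.6] that $\Phi$ has a version that is smooth in $x$. Its derivatives are jointly continuous, solve the differentiated equations, and have all moments bounded uniformly in $x$ and $s\le1$.

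Put $I_s^{ij}=\int_0^sW^i\,dW^j$ and
$$F_s=\Phi_s-\mathrm{id},\qquad F^1_s=\sum_iW^i_sX_i,\qquad G_s=F_s-F^1_s,\qquad F^2_s=\sum_{i,j}I^{ij}_s\,(DX_j)X_i+sX_0.$$
Let $\|f\|=\sup|f|+\sup|Df|$.

**Lemma 6.** *For $0\le u\le u'\le\ell\le1$,*
$$\sup_{u\le s\le u'}\|F_s-F_u\|\preceq\sqrt{u'-u},\qquad \sup_{u\le s\le u'}\|G_s-G_u\|\preceq\sqrt{\ell(u'-u)},\qquad \sup_{s\le\ell}\|G_s-F_s^2\|\preceq\ell^{3/2}.$$

*Proof.* All these maps vanish outside a fixed ball. By the Sobolev embedding $W^{2,q}\subset C^1$ for $q>n$, it suffices to prove the bounds at each fixed $x$, uniformly, for spatial derivatives of order at most two.

The Itô processes $F$, $G$ and $G-F^2$ have $dW^j$-coefficients
$$X_j(\Phi_s),\qquad X_j(\Phi_s)-X_j,\qquad X_j(\Phi_s)-X_j-(DX_j)F^1_s,$$
and drifts $X_0(\Phi_s)$, $X_0(\Phi_s)$ and $X_0(\Phi_s)-X_0$. The first coefficient and drift, with their derivatives, are $\preceq1$. The Burkholder–Davis–Gundy (BDG) inequality gives the first bound.

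By Taylor's formula, the second coefficient and the third drift, with their derivatives, are then $\preceq\sqrt s$. BDG gives the second bound.

The third coefficient is $(DX_j)G_s$ plus a Taylor remainder quadratic in $F_s$. So it and its derivatives are $\preceq s$, and BDG gives the last bound. ∎

### 2.2 The envelope formula

Let $\ell\le1$, let $\Lambda\ge1$ be a Lipschitz constant of $\rho$, and put
$$F^*=\sup_{s\le\ell}\|F_s\|,\qquad \mathcal E=\{F^*\le1/(2\Lambda)\}.$$
By Lemma 6, $\mathbb P(\mathcal E^c)=O(\ell^\infty)$. Likewise, starting in a compact subset of an open set, $B$ leaves that open set by time $\ell$ with probability $O(\ell^\infty)$, uniformly in the starting point. Hence
$$L(T)=\sum_{\rm charts}\int_{\{\rho>0\}}\vartheta(x')\,\mathbb P\big(\rho(\Phi_s(x'))\le0\text{ for some }s\in T\big)\,dx'+O(\ell^\infty).\tag{1}$$

Fix $y$, and write $x=(y,\varphi(y))$ and $N=(0,\dots,0,1)$. For $r\in\mathbb R$,
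$$\rho(\Phi_s(x+rN))=r+\rho\big(x+F_s(x+rN)\big).$$
On $\mathcal E$ and for $s\le\ell$, the last term is $\frac12$-Lipschitz in $r$. So the left side is strictly increasing in $r$ and has a unique zero $g_s$. Thus
$$g_s=-\rho(x+\xi_s),\qquad\text{where }\ \xi_s=F_s(x+g_sN).$$
We have $g_0=0$ and $|\xi_s|\le F^*$. Subtracting the equations at times $s$ and $u$ gives
$$|g_s-g_u|\le2\Lambda\|F_s-F_u\|,\qquad|\xi_s-\xi_u|\le2\|F_s-F_u\|.\tag{2}$$

On $\mathcal E$, the point $x'=x+rN$ satisfies the condition in (1) exactly when $r\le\max_Tg$. Define
$$\Psi(\xi)=\int_0^{-\rho(x+\xi)}\vartheta(x+rN)\,dr .$$
Since $\vartheta\ge0$, the contribution of the vertical half-line above $x$ is
$$\int_0^{\max_Tg}\vartheta(x+rN)\,dr=\max_{s\in T}\Psi(\xi_s).$$

From now on, functions on $\mathbb R^n$ written without an argument are evaluated at $x$. The function $\Psi$ is Lipschitz uniformly in $y$, and $\Psi(0)=0$. By Rademacher's theorem, for almost every $y$ it is differentiable at $0$, with $D\Psi(0)=-\vartheta\,d\rho$. For such $y$ set
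$$a_s=D\Psi(0)F_s^1(x)=-\vartheta\,W_s\cdot v,\qquad b_s=\mathbf 1_{\mathcal E}\,(\Psi(\xi_s)-a_s).$$
If $w>0$, we put $e=v/w$ and realize $\beta$ as $-W\cdot e$, so that $a=\vartheta w\beta$. If $w=0$, then $a=0$. Therefore
$$\sum_{\rm charts}\int\mathbb E\max_Ta\,dy=\mathsf P\,\mathbb EU_T.$$
Also $\mathbb E[\mathbf 1_{\mathcal E^c}\max_Ta]=O(\ell^\infty)$. So Fubini's theorem turns (1) into
$$R(T)=\sum_{\rm charts}\int\mathbb E\Big[\max_T(a+b)-\max_Ta\Big]dy+O(\ell^\infty).\tag{3}$$
The variable $y$ ranges over a fixed bounded set, and $b$ depends on $T$ only through $\ell$. On $\mathcal E$,
$$b_s=\big[\Psi(\xi_s)-D\Psi(0)\xi_s\big]+D\Psi(0)\big[F_s(x+g_sN)-F_s(x)\big]+D\Psi(0)G_s(x).\tag{4}$$

### 2.3 Proof of Proposition 4

*Part 1.* By (2) and Lemma 6, the supremum over $s\le\ell$ of the last two terms of (4), in absolute value, is $\preceq\ell$. The first term is bounded by $F^*\varpi_y(F^*)$, where $\varpi_y$ is bounded uniformly in $y$ and $\varpi_y(0+)=0$.

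Thus $\ell^{-1/2}\,\mathbb E\sup_{s\le\ell}|b_s|$ is uniformly bounded and tends to zero for almost every $y$. Formula (3) and dominated convergence prove both claims for $\ell\le1$. For $\ell>1$, use $L(T)\le\omega(\Omega)$.

*Part 2.* The difference $L(T)-K(\ell)$ is the $\mathbb P_\omega$-measure of the paths with $B_0,B_\ell\in\Omega$ and $B_s\notin\Omega$ for some $s\in T$. Those with such an $s$ in $[0,h]$ have measure at most $L([0,h])$. By symmetry of $B$, time reversal on $[0,\ell]$ gives the same bound for those with such an $s$ in $[\ell-h,\ell]$. Now apply part 1.

Finally, $U_T-\beta_\ell^+$ is nonnegative and at most the sum of the oscillations of $\beta$ on these two intervals. ∎

## 3. Proof of Proposition 5

In this section $\Omega$ is $C^2$. Then $D^2\Psi$ is bounded and has a bounded modulus of continuity $\varpi$, uniformly in $y$.

### 3.1 Parts 1 and 2

Let $\ell\le1$. On $\mathcal E$, the increment of the first bracket of (4) between times $u$ and $s$ is at most $CF^*|\xi_s-\xi_u|$. The increment of the second bracket is at most $\|F_s-F_u\|\,|g_s|+F^*|g_s-g_u|$. By (2),
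$$|b_s-b_u|\le C\big(F^*\|F_s-F_u\|+\|G_s-G_u\|\big).$$
Lemma 6 now gives, for every interval $I\subset[0,\ell]$,
$$\operatorname{osc}_Ib\preceq\sqrt{\ell|I|}.\tag{5}$$
Since $b_0=0$, part 1 follows from (3). For $\ell>1$ it follows from Proposition 4.

For part 2, put
$$A_0=\max_{T\cap[0,h]}a,\qquad A=\max_{T\cap[\ell-h,\ell]}a-a_\ell-A_0 .$$
Then $\max_Ta=A_0+(a_\ell+A)^+$. By (5), $\max_T(a+b)$ differs from $A_0+(a_\ell+A+b_\ell)^+$ by a quantity $\preceq\sqrt{\ell h}$. Up to this error, the brackets in (3) for $T$ and for $\{0,\ell\}$ differ by
$$\delta=(a_\ell+A+b_\ell)^+-(a_\ell+A)^+-(a_\ell+b_\ell)^++a_\ell^+ .$$

If $\vartheta w=0$, then $\delta=0$. Otherwise, note that $|\delta|\le\min(|A|,|b_\ell|)$, and that $\delta=0$ unless $|a_\ell|\le2\max(|A|,|b_\ell|)$. As $0<2p<1$,
$$|\delta|\le\min(|A|,|b_\ell|)\left(\frac{2\max(|A|,|b_\ell|)}{|a_\ell|}\right)^{2p}\le2|b_\ell|\left|\frac A{a_\ell}\right|^{2p}.$$
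The factor $\vartheta w$ cancels in the last ratio, which makes the estimate uniform near characteristic points:
$$|A/a_\ell|\le\big(\operatorname{osc}_{[0,h]}\beta+\operatorname{osc}_{[\ell-h,\ell]}\beta\big)/|\beta_\ell|.$$
The numerator is $\preceq\sqrt h$, and $b_\ell\preceq\ell$. Moreover $\||\beta_\ell|^{-2p}\|_q=C\ell^{-p}$ for $1<q<1/(2p)$. Hölder's inequality gives $\mathbb E|\delta|\le C\ell^{1-p}h^p$. Since $\sqrt{\ell h}\le\ell^{1-p}h^p$, we obtain
$$|R(T)-R_0(\ell)|\le C\ell^{1-p}h^p+C_k\ell^k\qquad(\ell\le1)$$
for every $k$.

By Proposition 4(2), the left side is also at most $C\sqrt h$, for all $\ell$. If $\ell\le1$ and $k(1-2p)\ge1$, then
$$\min(\ell^k,\sqrt h)\le\ell^{k(1-2p)}h^p\le\ell^{1-p}h^p.$$
If $\ell>1$, then $\sqrt h\le\ell^{1-p}h^p$. This proves part 2.

### 3.2 Two geometric facts

The next lemma is known; for the size of characteristic sets see [De, Ba]. We include a proof.

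**Lemma 7.** *In each chart, $w>0$ for almost every $y$. The function $\mathcal H$ on $\partial\Omega$ does not depend on the chart, and where $w>0$,*
$$w\mathcal H=\nu w-\Delta\rho,\qquad \nu w=\sum_{i,j}e_ie_jX_iX_j\rho.\tag{6}$$
*In particular $w\mathcal H$ is bounded, so $\mathcal H\in L^1(\sigma)$.*

*Proof.* Let $\mathcal C$ be the characteristic set. Suppose $V,V'$ are smooth fields with $V\rho=V'\rho=0$ almost everywhere on $\mathcal C$. The differential of the $C^1$ function $V\rho|_{\partial\Omega}$ vanishes almost everywhere on its zero set. Also $V'$ is tangent to $\partial\Omega$ almost everywhere on $\mathcal C$. Hence $V'V\rho=0$ almost everywhere on $\mathcal C$, and by symmetry so is $[V,V']\rho$. By induction, all iterated brackets of the $X_i$ annihilate $\rho$ almost everywhere on $\mathcal C$. Since $d\rho\ne0$, Hörmander's condition forces $\mathcal C$ to be null.

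The unit vectors $e$ coming from two charts agree on $\partial\Omega$. At a boundary point their differentials therefore differ by $\zeta\,d\rho$ with $\zeta\perp e$. The divergences of $\nu=\sum e_iX_i$ then differ by $\zeta\cdot v=0$.

Finally, (6) follows from $\Delta\rho=\operatorname{div}_\omega(w\nu)$ and $X_iw=\sum_je_jX_iv_j$. ∎

**Lemma 8.** $\displaystyle\sum_{\rm charts}\int\big[\partial_z(\vartheta w^2)-\vartheta\Delta\rho\big](y,\varphi(y))\,dy=0.$

*Proof.* The field $Z=\vartheta(\nabla\rho-w^2\partial_z)$ is $C^1$, has compact support, and satisfies $Z\rho=0$. Its Euclidean divergence is
$$\operatorname{div}Z=\vartheta\Delta\rho+\mu\,(\nabla\rho)(\theta)-\partial_z(\vartheta w^2).$$
For every smooth $f$ we have $\int f(\rho)\operatorname{div}Z\,dy\,dz=0$. Letting $f$ approximate a Dirac mass at $0$ gives $\int\operatorname{div}Z(y,\varphi(y))\,dy=0$. So the $j$-th chart contributes $\int\nu\theta_j\,d\sigma$. These terms sum to zero because $\sum\theta_j=1$ near $\partial\Omega$. ∎

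### 3.3 Part 3

**The quadratic term.** On $\mathcal E$, by (2) and Lemma 6, both $\xi_s-F_s^1(x)$ and $g_s+W_s\cdot v$ have supremum norm $\preceq\ell$ on $[0,\ell]$. Also
$$F_s(x+g_sN)-F_s(x)=g_s\,\partial_zF_s^1(x)+O\big(|W_s|g_s^2+\|G_s\|\,|g_s|\big).$$
Expanding the three terms of (4), we find that $b_s$ equals
$$c_s=\tfrac12D^2\Psi(0)(F_s^1,F_s^1)+D\Psi(0)\big[-(W_s\cdot v)\,\partial_zF^1_s+F^2_s\big]$$
up to an error at most $(F^*)^2\varpi(F^*)+Z$, where $Z\preceq\ell^{3/2}$. The event $\mathcal E^c$ contributes $O(\ell^\infty)$ in expectation. Hence, uniformly in $y$,
$$\mathbb E\sup_{s\le\ell}|b_s-c_s|=o(\ell),\quad\text{and it is }O(\ell^{3/2})\text{ if }\partial\Omega\text{ is smooth}.\tag{7}$$

We have $D^2\Psi(0)=\partial_z\vartheta\,d\rho\otimes d\rho-\vartheta D^2\rho$. Also $\partial_zv_i=d\rho(\partial_zX_i)$ and $W^i_sW^j_s=I_s^{ij}+I_s^{ji}+2s\delta_{ij}$. Substituting gives
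$$c_s=\tfrac12\partial_z\big[\vartheta\,(W_s\cdot v)^2\big]-\vartheta\Big[\sum_{i,j}I^{ij}_sX_iX_j\rho+s\Delta\rho\Big].\tag{8}$$

**The maximizing time.** Almost surely, $\beta$ has a unique maximizer $s^*$ on $T$. Indeed, take rationals $0<u<u'<\ell$. The difference of the maxima over $T\cap[u',\ell]$ and $T\cap[0,u]$ is $\beta_{u'}-\beta_u$ plus an independent variable, so it is almost surely nonzero.

The Cameron–Martin formula gives
$$\mathbb E\max_{s\in T}(\beta_s+\tau s)=\mathbb E\big[U_T\exp(\tau\beta_\ell/2-\tau^2\ell/4)\big].$$
Differentiating at $\tau=0$ yields $\mathbb Es^*=\frac12\mathbb E[U_T\beta_\ell]$. Therefore
$$\mathbb E\big[s^*-\tfrac12U_T^2\big]=-\tfrac12\mathbb E[U_TU'_T].\tag{9}$$

**Conditioning on $\beta$.** By Lemma 7 we may assume $w>0$. Write $W=-\beta e+W^\perp$, where $W^\perp$ is independent of $\beta$. Riemann sums for the Itô integral give
$$\mathbb E[I_s^{ij}\mid\beta]=e_ie_j\int_0^s\beta\,d\beta=e_ie_j\big(\tfrac12\beta_s^2-s\big).$$
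Using (8) and then (6),
$$\begin{aligned}\mathbb E[c_s\mid\beta]&=\tfrac12\beta_s^2\,\partial_z(\vartheta w^2)-\vartheta\big[(\tfrac12\beta_s^2-s)\,\nu w+s\Delta\rho\big]\\ &=\big(s-\tfrac12\beta_s^2\big)\vartheta w\mathcal H+\tfrac12\beta_s^2\big[\partial_z(\vartheta w^2)-\vartheta\Delta\rho\big].\end{aligned}$$
We may substitute $s=s^*$: approximate $s^*$ by finitely valued $\beta$-measurable times and use dominated convergence. Lemma 8 and (9) then give
$$\sum_{\rm charts}\int\mathbb E\,c_{s^*}\,dy=-\tfrac12\mathsf H\,\mathbb E[U_TU_T'].\tag{10}$$

**Conclusion.** The process $(a_{\varepsilon^2s},c_{\varepsilon^2s})_s$ has the law of $(\varepsilon a_s,\varepsilon^2c_s)_s$. By (3) and (7),
$$\varepsilon^{-2}R(\varepsilon^2T)=\sum_{\rm charts}\int\mathbb E\,\frac{\max_T(a+\varepsilon c)-\max_Ta}{\varepsilon}\,dy+o(1).$$
The quotient is bounded by $\max_T|c|$. If $\vartheta w>0$, it tends to $c_{s^*}$, because the maximizer of $a$ is unique. If $\vartheta(x)=0$, then $\partial_z\vartheta(x)=0$ since $\vartheta\ge0$, and so $a=c=0$. The remaining $y$ form a null set. Dominated convergence and (10) prove part 3. ∎

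## 4. Subordination

Let $\mathcal R_t$ be the closure of $\{S_s:s\le t\}$, and put $\mathcal R=\mathcal R_1$. From now on $\varepsilon=t^{1/\alpha}$.

Taking the closure adds only countably many times $u$. Given $S$, we have $B_u\notin\partial\Omega$ at all of them for $\mathbb P_\omega$-almost every path, by symmetry and because $\omega(\partial\Omega)=0$. If $B_u\notin\overline\Omega$, then by continuity $B$ is outside $\Omega$ at a nearby time of the range. So conditioning on $S$ and scaling give
$$L_\alpha(t)=\mathbb EL(\mathcal R_t)=\mathbb EL(\varepsilon^2\mathcal R).\tag{11}$$

For $\alpha<2$, let $\eta$ be the density of $S_1$. Its classical series [Fe, §XVII.6] gives $\eta(u)=\lambda(u)+O(u^{-1-\alpha})$ as $u\to\infty$. Hence $\mathbb ES_1^p<\infty$ for $0<p<\alpha/2$, and
$$\int_0^\infty u^p|\eta(u)-\lambda(u)|\,du<\infty\qquad(\alpha/2<p<\alpha).\tag{12}$$
If $\int|f|\lambda<\infty$, scaling gives
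$$\mathbb Ef(S_t)=t\int_0^\infty f(s)\lambda(s)\,ds+\int_0^\infty f(\varepsilon^2u)\big(\eta(u)-\lambda(u)\big)du.\tag{13}$$

**Lemma 9.** *Let $\alpha<2$, and let $\Sigma$ be the sum of all jumps of $S$ on $[0,1]$ except the largest. Then $h(\mathcal R)\le\Sigma$, and:*

1. *$\mathbb E\Sigma^p<\infty$ if $0<p\le1$ and $p<\alpha$;*
2. *$\mathbb E[S_1^{1-p}\Sigma^p]<\infty$ if $\alpha>1$ and $1-\frac\alpha2<p<\frac12$.*

*Proof.* The largest jump leaves a gap of length $S_1-\Sigma$ in $\mathcal R$. This gives $h(\mathcal R)\le\Sigma$.

The ranked jumps are $J_i=C\tau_i^{-2/\alpha}$, where $\tau_i$ are the arrival times of a unit Poisson process. For $q<i$ we have $\mathbb E\tau_i^{-q}=\Gamma(i-q)/\Gamma(i)$, which is asymptotic to $i^{-q}$. Thus $\mathbb EJ_i^p<\infty$ for $i\ge2$ and $p<\alpha$, and $\sum_{i>2/\alpha}\mathbb EJ_i<\infty$. Part 1 follows.

Next, $\Sigma\le\Sigma':=C\sum_{i\ge2}(\tau_i-\tau_1)^{-2/\alpha}$. The variable $\Sigma'$ is independent of $J_1$ and has the law of $S_1$. Therefore
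$$\mathbb E[S_1^{1-p}\Sigma^p]\le\mathbb E[J_1^{1-p}\Sigma^p]+\mathbb E\Sigma\le\mathbb ES_1^{1-p}\,\mathbb ES_1^p+\mathbb E\Sigma<\infty.\qquad∎$$

Let $Y_t=\beta_{S_t}$. This is the symmetric stable process with exponent $|\xi|^\alpha$, and $\overline Y_t:=\sup_{s\le t}Y_s=U_{\mathcal R_t}$.

**Lemma 10.** *For $1<\alpha\le2$,*
$$\mathbb E\overline Y_1=\kappa_1(\alpha),\qquad\mathbb E\big[\overline Y_1(\overline Y_1-Y_1)\big]=2\kappa_2(\alpha).$$
*For $\frac12<\alpha\le1$, $\ \mathbb E[\overline Y_1-Y_1^+]=\frac\alpha\pi\Gamma(2-\frac1\alpha)$.*

*Proof.* Let $\tau$ be an independent exponential time of mean one. We use the Wiener–Hopf factorization and Spitzer's formula [Be, §VI.2]. For any symmetric Lévy process $Y$, the variables $\overline Y_\tau$ and $\overline Y_\tau-Y_\tau$ are independent and identically distributed, and
$$\mathbb E\overline Y_\tau=\int_0^\infty e^{-s}\,\mathbb EY_s^+\,\frac{ds}s.$$
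If $\psi$ is the exponent of $Y$, then $\mathbb EY_s^+=\frac1\pi\int_0^\infty(1-e^{-s\psi(\xi)})\xi^{-2}d\xi$. It follows that
$$\mathbb E\overline Y_\tau=\frac1\pi\int_0^\infty\log(1+\psi)\frac{d\xi}{\xi^2},\qquad\mathbb EY_\tau^+=\frac1\pi\int_0^\infty\frac\psi{1+\psi}\frac{d\xi}{\xi^2}.\tag{14}$$

For $\psi=|\xi|^\alpha$ with $\alpha>1$, integration by parts gives
$$\mathbb E\overline Y_\tau=\frac1\pi\int_0^\infty\frac{u^{-1/\alpha}}{1+u}\,du=\frac1{\sin(\pi/\alpha)}.$$
By independence, $\mathbb E[\overline Y_\tau(\overline Y_\tau-Y_\tau)]=\sin^{-2}(\pi/\alpha)$. By scaling, these two expectations are $\Gamma(1+\frac1\alpha)$ and $\Gamma(1+\frac2\alpha)$ times the corresponding ones at time $1$. This proves the first two formulas.

For $\frac12<\alpha\le1$, delete from $S$ all jumps larger than $j$. The resulting process $Y^{(j)}$ has finite moments, and its exponent $\psi_j$ increases to $|\xi|^\alpha$ as $j\to\infty$. By (14),
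$$\mathbb E\big[\overline Y^{(j)}_\tau-(Y^{(j)}_\tau)^+\big]=\frac1\pi\int_0^\infty k(\psi_j)\frac{d\xi}{\xi^2},\qquad k(u)=\log(1+u)-\frac u{1+u}.$$
On the right, $k$ is increasing, so monotone convergence applies. On the left, condition on $(S,\tau)$. The truncated range equals $\mathcal R_\tau$ for large $j$. Its value of $h$ is at most the sum of all jumps of $S$ on $[0,\tau]$ except the largest, and this sum has the law of $\tau^{2/\alpha}\Sigma$. Proposition 4(2) and Lemma 9(1) therefore justify dominated convergence. We get
$$\mathbb E[\overline Y_\tau-Y_\tau^+]=\frac1\pi\int_0^\infty\frac{u^{1-1/\alpha}}{(1+u)^2}\,du=\frac1\pi\Gamma\Big(2-\frac1\alpha\Big)\Gamma\Big(\frac1\alpha\Big).$$
Dividing by $\Gamma(1+\frac1\alpha)$ finishes the proof. ∎

## 5. Proofs of Theorems 1 and 2

### The range $1<\alpha\le2$

Let $\Omega$ be Lipschitz. By Proposition 4(1), $\varepsilon^{-1}L(\varepsilon^2\mathcal R)$ converges to $\mathsf P\,\mathbb E[\overline Y_1\mid S]$. It is bounded by the integrable variable $C\sqrt{S_1}$. So (11) and Lemma 10 give Theorem 1.

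Now let $\Omega$ be $C^2$. For $\alpha=2$, Theorem 2 follows from Proposition 5(3) with $T=[0,1]$ and Lemma 10. For $1<\alpha<2$, (11) reads
$$L_\alpha(t)=\kappa_1(\alpha)\mathsf P\,\varepsilon+\mathbb ER_0(S_t)+\mathbb E\big[R(\varepsilon^2\mathcal R)-R_0(\varepsilon^2S_1)\big].\tag{15}$$

Consider the second term. Propositions 4 and 5 give $|R_0(s)|\le C\min(s,\sqrt s)$, so $\mathsf P_\alpha=\int R_0\lambda$ converges absolutely. For $T=\{0,1\}$ we have $U_TU_T'=\beta_1^+\beta_1^-=0$. Hence Proposition 5(3) gives $R_0(s)=o(s)$ as $s\to0$. By (13), (12) with $p=1$, and dominated convergence,
$$\mathbb ER_0(S_t)=\mathsf P_\alpha t+o(\varepsilon^2).$$

For the third term, fix $p\in(1-\frac\alpha2,\frac12)$. By Proposition 5(2),
$$\varepsilon^{-2}\big|R(\varepsilon^2\mathcal R)-R_0(\varepsilon^2S_1)\big|\le CS_1^{1-p}\Sigma^p,$$
and the right side is integrable by Lemma 9(2). By Proposition 5(3) and dominated convergence, $\varepsilon^{-2}$ times the third term of (15) tends to
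$$-\tfrac12\mathsf H\,\mathbb E\big[\overline Y_1(\overline Y_1-Y_1)\big]=-\kappa_2(\alpha)\mathsf H.$$
This proves Theorem 2 in this range.

### The range $\alpha\le1$

Let $\Omega$ be Lipschitz. Write
$$L_\alpha(t)=\mathbb EK(S_t)+D(t),\qquad D(t)=\mathbb E\big[L(\varepsilon^2\mathcal R)-K(\varepsilon^2S_1)\big].$$
By Proposition 4, $K(s)\le C\min(1,\sqrt s)$, and the random variable in $D(t)$ lies between $0$ and $C\min(1,\varepsilon\sqrt\Sigma)$. In particular $\mathsf P_\alpha<\infty$ for $\alpha<1$. If $\alpha>\frac12$, then Proposition 4(1), Lemmas 9 and 10, and dominated convergence give
$$D(t)=\frac\alpha\pi\Gamma\Big(2-\frac1\alpha\Big)\mathsf P\,\varepsilon+o(\varepsilon).\tag{16}$$

**Case $\alpha=1$.** The density of $S_t$ is $t\lambda(s)e^{-t^2/(4s)}$, with $\lambda(s)=s^{-3/2}/(2\sqrt\pi)$. Put $f(s)=K(s)-\mathsf P\sqrt{s/\pi}\,\mathbf 1_{s\le1}$. Then
$$\frac{\mathbb EK(S_t)}t=\frac{\mathsf P}{2\pi}\int_0^1e^{-t^2/(4s)}\frac{ds}s+\int_0^\infty f(s)\lambda(s)e^{-t^2/(4s)}ds.$$
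The first integral is $2\log(2/t)-\gamma+o(1)$. The function $f$ is bounded and is $o(\sqrt s)$ at $0$, so the second integral is $o(\log\frac1t)$. If $\Omega$ is $C^2$, then $f(s)=O(s)$ and the second integral tends to $\mathsf P_1$. Adding $D(t)=\mathsf Pt/\pi+o(t)$ proves both theorems for $\alpha=1$.

**Case $\frac12<\alpha<1$.** By (13), (12) with $p=\frac12$, and Proposition 4(1),
$$\frac{\mathbb EK(S_t)-\mathsf P_\alpha t}{\varepsilon}\longrightarrow\mathsf P\int_0^\infty\sqrt{u/\pi}\,\big(\eta(u)-\lambda(u)\big)du.$$
Insert $\sqrt{u/\pi}=\frac1\pi\int_0^\infty(1-e^{-u\xi^2})\xi^{-2}d\xi$. By (12), Fubini's theorem applies, and the integral equals
$$\frac1\pi\int_0^\infty\big(1-e^{-\xi^\alpha}-\xi^\alpha\big)\frac{d\xi}{\xi^2}=\frac1\pi\int_0^\infty(e^{-u}-1)u^{-1/\alpha}du=\frac1\pi\Gamma\Big(1-\frac1\alpha\Big).$$
Adding the constant in (16) gives $\frac\alpha\pi\Gamma(1-\frac1\alpha)=\kappa_1(\alpha)$, as claimed.

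**Case $\alpha\le\frac12$.** Take $p\in(\alpha/2,\alpha)$. Then $K(s)\le Cs^p$ and $D(t)\le C\varepsilon^{2p}\,\mathbb E\Sigma^p$. By (12), (13) and Lemma 9(1),
$$L_\alpha(t)=\mathsf P_\alpha t+O(t^{2p/\alpha}).$$
Since $p$ can be taken arbitrarily close to $\alpha$, Theorems 1 and 2 are proved. ∎

## 6. Proof of Theorem 3

Take $T=[0,t]$. Then $\mathbb EU_T=2\sqrt{t/\pi}$ and $\mathbb E[U_TU_T']=t$. Since $\partial\Omega$ is smooth, (3), (7) and (10) give
$$L_2(t)-2\mathsf P\sqrt{t/\pi}+\tfrac12\mathsf Ht=\sum_{\rm charts}\int q_t(y)\,dy+O(t^{3/2}),\tag{17}$$
where
$$q_t(y)=\mathbb E\Big[\max_{[0,t]}(a+c)-(a+c)_{s^*}\Big]\ge0.$$
So it suffices to bound $q_t$ from below near the origin.

Choose one chart to be the given coordinates near the origin, with $\rho=z$ and with $\vartheta=1$ near a square $\{|y_1|,|y_2|\le r_0,\ z=0\}$. On this square $v=(0,y_1)$, and (8) gives
$$a_s=-y_1W_s^2,\qquad c_s=-\int_0^sW^1\,dW^2.$$
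For $y_1\ne0$, the time $s^*$ depends only on $W^2$. The symmetry $W^1\mapsto-W^1$ shows that $\mathbb Ec_{s^*}=0$. Also $\mathbb Ea_{s^*}=2|y_1|\sqrt{t/\pi}$.

Given $W^1$, the process $a+c$ has the law of $\beta$ run with the clock $\int_0^s(y_1+W^1_u)^2du$. By scaling,
$$q_t(y)=2\sqrt{t/\pi}\,\Big(\mathbb E\sqrt{(y_1+\sqrt t\,Z_1)^2+tZ_2}-|y_1|\Big),$$
where $Z_1=\int_0^1W^1_u\,du$ and $Z_2=\int_0^1(W_u^1-Z_1)^2du>0$.

We have $\mathbb E|y_1+\sqrt tZ_1|\ge|y_1|$. Therefore, for $\sqrt t\le|y_1|\le r_0$,
$$q_t(y)\ge\sqrt{t/\pi}\;\mathbb E\frac{tZ_2}{\sqrt{(y_1+\sqrt tZ_1)^2+tZ_2}}\ge\frac{t^{3/2}}{\sqrt\pi\,|y_1|}\,\mathbb E\frac{Z_2}{1+|Z_1|+\sqrt{Z_2}}.$$
The integral of the right side over $\sqrt t\le|y_1|\le r_0$, $|y_2|\le r_0$ is a positive constant times $t^{3/2}\log(r_0/\sqrt t)$. Together with (17), this proves the theorem. ∎
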